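\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\Z{\mathbb{Z}}

\begin{document}

\title{Density Hales-Jewett numbers by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $c_{n,k}$ be the largest size of a subset of $\{1,\ldots,k\}^n$ without a combinatorial line. D.H.J. Polymath proved that $c_{n,3}$ equals $1,2,6,18,52,150,450$ for $n=0,\ldots,6$, by classifying the nearly extremal sets in dimensions three and four and analysing the ways of stacking them. We give a short proof that needs neither these classifications nor a computer. The key bound $c_{5,3}\leq 150$ comes from averaging a weighted inequality for the three-dimensional cube. We also give a simpler derivation of Polymath's asymptotic lower bound for $c_{n,k}$, in a stronger form.
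\end{abstract}

\maketitle

\section{Introduction}

Write $[k]:=\{1,\ldots,k\}$, and view the elements of $[k]^n$ as words of length $n$. Let $w$ be a word of length $n$ in the letters of $[k]$ and a wildcard $x$, with $x$ occurring at least once. Substituting $i$ for every $x$ gives a word $w(i)\in[k]^n$, and the set $\{w(1),\ldots,w(k)\}$ is called a \emph{combinatorial line}, or simply the line $w$. For example, $1xx$ is the line $\{111,122,133\}$ of $[3]^3$. The \emph{density Hales-Jewett number} $c_{n,k}$ is the largest size of a \emph{line-free} subset of $[k]^n$, that is, one containing no line.

Furstenberg and Katznelson \cite{fk} proved that $c_{n,k}=o(k^n)$ for each fixed $k\geq 2$; see \cite{poly,bklm} for quantitative versions. Polymath \cite{numbers} established two results about these numbers, and we reprove both.

The first is an asymptotic lower bound. Denote by $r_k(y)$ the largest size of a set of integers in $[1,y]$ with no $k$-term arithmetic progression.

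\begin{theorem}[Asymptotic lower bound]\label{lower}
Let $k\geq 3$, $n\geq 2$ and $\ell:=\lceil\log_2 k\rceil$. Then
\begin{equation}\label{rk}
c_{n,k}\geq \frac{k^n}{4k}\cdot\frac{r_k(\sqrt n)}{\sqrt n}
\geq k^n\exp\left(-O_k(\sqrt[\ell]{\log n})\right).
\end{equation}
Moreover, take logarithms to base $k$ and put $\alpha(k):=(\log 2)^{1-1/\ell}\,\ell\,2^{(\ell-1)/2-1/\ell}$. For every real $\beta$ there is a constant $C=C(k,\beta)>0$ such that
\begin{equation}\label{explicit}
c_{n,k}\geq C k^{\,n-\alpha(k)\sqrt[\ell]{\log n}+\beta\log\log n}.
\end{equation}
\end{theorem}

This contains \cite[Theorem 1.3]{numbers}, where the density $r_k(\sqrt n)/\sqrt n$ is raised to the power $k-1$, and where $\beta=(k-1)/(2\ell)$. As in that paper, the numerical estimates rely on published constructions of Behrend--Rankin type. To move these into the cube we use the digit sum and Chebyshev's inequality, in place of a circulant change of variables and local estimates for multinomial coefficients.

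The second result is our main subject.

\begin{theorem}[Values of $c_{n,3}$; {\cite[Theorem 1.4]{numbers}}]\label{values}
For $n=0,1,\ldots,6$, the number $c_{n,3}$ equals $1,2,6,18,52,150,450$ respectively.
\end{theorem}

The difficulty lies in the bound $c_{5,3}\leq150$. It was first obtained by integer programming, and the only earlier proof by hand that we know of is in \cite[Section 3]{numbers}. That proof finds all line-free sets with $6$ points in $[3]^2$, with at least $17$ points in $[3]^3$, and with at least $50$ points in $[3]^4$. Five more lemmas then rule out the ways of assembling $151$ points from three slices.

Here we work with the complement of the line-free set. Two counts of lines give a weighted lower bound for the complement in $[3]^3$. The weights are chosen so that, on averaging over copies of $[3]^3$ in $[3]^5$, all non-constant words are counted equally. Hence the complement contains at least $90$ non-constant words. If it also contains the three constant words, we have the required $93=243-150$ points. If it misses one, the lines through that word supply further inequalities, which raise $90$ to $92$.

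Averaging low-dimensional inequalities is an old idea. Chv\'atal \cite{chvatal} applied it to Moser's problem on geometric lines, and it is developed for that problem in \cite[Section 5]{numbers}. What we add is the inequality \eqref{weight} and its use in Section \ref{five}. The extremal examples, the slicing bound \eqref{slice} and the step from $n=3$ to $n=4$ are those of \cite{numbers}; we include their proofs for completeness. The digit sum is the map used in the classical deduction of van der Waerden's theorem from the Hales-Jewett theorem, and its vector-valued version is a form of the Fujimura set construction of \cite{numbers}. We do not treat the separate result \cite[Theorem 1.5]{numbers} on Moser numbers.

Section \ref{lower-sec} proves all the lower bounds, and Section \ref{upper-sec} proves the upper bounds.

\subsection{Notation}

A set $T\subset[3]^n$ is \emph{blocking} if it meets every line, that is, if its complement is line-free. A word has \emph{type} $(a,b,c)$ if the letters $1,2,3$ occur in it $a,b,c$ times respectively. It is \emph{constant} if only one letter occurs. Permuting the coordinates or the letters takes blocking sets to blocking sets.

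Fixing some coordinates gives a copy of a smaller cube, in which we mark the free coordinates by asterisks. Thus $12{*}{*}{*}$ is a copy of $[3]^3$ in $[3]^5$. A blocking set meets any such copy in a blocking set. Since $[3]^{n+1}$ is the union of the three \emph{slices} obtained by fixing the first coordinate,
\begin{equation}\label{slice}
c_{n+1,3}\leq 3c_{n,3}.
\end{equation}

\section{Lower bounds for line-free sets}\label{lower-sec}

We start with the examples for Theorem \ref{values}. For $n\geq1$, let $U_n$ consist of the $2\cdot3^{n-1}$ words of $[3]^n$ whose digit sum is not divisible by $3$. Suppose that a line $w$ has $r$ wildcards and that its fixed letters have sum $s$. Then $w(i)$ has digit sum $s+ri$, so $w$ lies in $U_n$ only if $3\mid r$ and $3\nmid s$. In particular, such a line has at least one fixed letter.
\begin{itemize}
\item There is no line in $U_3$, so $c_{3,3}\geq18$.
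\item A line in $U_4$ has exactly one fixed letter, so it passes through a constant word. Deleting the two constant words $1111,2222$ of $U_4$ gives $c_{4,3}\geq52$.
\item A line $w$ in $U_6$ has exactly three fixed letters. As $3\nmid s$, they are $i,i,j$ in some order, with $i\neq j$. So $w(i)$ has exactly five equal letters. Deleting the $36$ words with this property gives $c_{6,3}\geq486-36=450$.
\end{itemize}
The lower bounds for $n=0,1,2,5$ now follow from \eqref{slice}.

For large $n$ we again select words by a sum over their letters.

\begin{lemma}[Transfer to the cube]\label{transfer}
Let $m,n\geq1$, $N:=\lfloor\sqrt n\rfloor$ and $v_1,\ldots,v_k\in\{0,\ldots,k\}^m$. Suppose that $S\subset[N]^m$ contains no set $\{a+rv_1,\ldots,a+rv_k\}$ with $a\in\Z^m$ and $r$ a positive integer. Then
\[
c_{n,k}\geq\frac34\cdot\frac{k^n|S|}{(3k\sqrt{mn})^m}.
\]
\end{lemma}

\begin{proof}
For $u=u_1\ldots u_n\in[k]^n$ put $\sigma(u):=v_{u_1}+\cdots+v_{u_n}$. On a line $w$ with $r$ wildcards we have $\sigma(w(i))=a+rv_i$, with $a$ independent of $i$. So for each $z\in\Z^m$ the set $A_z:=\{u:\sigma(u)-z\in S\}$ is line-free.

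For uniformly random $u$, each coordinate of $\sigma(u)$ has variance at most $nk^2/4$. By Chebyshev's inequality, at least $\frac34k^n$ words $u$ have every coordinate of $\sigma(u)$ within $k\sqrt{mn}$ of its mean. Each of these words lies in $A_z$ for exactly $|S|$ values of $z$. All these values lie in a single box with at most $(2k\sqrt{mn}+N)^m\leq(3k\sqrt{mn})^m$ lattice points. By the pigeonhole principle, some $A_z$ is as large as claimed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
The first inequality in \eqref{rk} is Lemma \ref{transfer} with $m=1$ and $v_i=i$.

Put $\gamma:=\ell\,2^{(\ell-1)/2}$. O'Bryant \cite[Corollary 1]{obryant} proved that, for some $C_k>0$ and all $N\geq1$,
\[
r_k(N)\geq C_kN(\log_2N)^{1/(2\ell)}\,2^{-\gamma\sqrt[\ell]{\log_2N}}.
\]
Take $N=\lfloor\sqrt n\rfloor$, and note that
\begin{equation}\label{base}
2^{\gamma\sqrt[\ell]{\log_2\sqrt n}}=k^{\alpha(k)\sqrt[\ell]{\log_k n}}.
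\end{equation}
For large $n$ this gives the second inequality in \eqref{rk}, and also \eqref{explicit} with $\beta=1/(2\ell)$.

To allow any $\beta$, take $m=k-1$, let $v_1,\ldots,v_{k-1}$ be the standard basis, and let $v_k=0$. The forbidden sets in Lemma \ref{transfer} are then known as \emph{corners}. Hambardzumyan, Pitassi, Sherif, Shirley and Shraibman \cite[Corollary 2]{hpsss} showed that there is $\varepsilon=\varepsilon(k)\in(0,1)$ such that, for all large $N$, some corner-free subset of $[N]^{k-1}$ has density at least $2^{-(1-\varepsilon)\gamma\sqrt[\ell]{\log_2N}}$. For large $n$, Lemma \ref{transfer} and \eqref{base} therefore give
\[
c_{n,k}\geq C'_k\,k^{\,n-(1-\varepsilon)\alpha(k)\sqrt[\ell]{\log_k n}}
\]
with $C'_k>0$. This implies \eqref{explicit}, because $\log\log n=o(\sqrt[\ell]{\log n})$. In each estimate, the finitely many remaining $n$ are covered by adjusting the constant.
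\end{proof}

\begin{remark}
The argument of \cite{numbers} raises O'Bryant's density to the power $k-1$. It therefore yields \eqref{explicit} with $(k-1)\alpha(k)$ in place of $\alpha(k)$, a bound which already follows from the case $m=1$ above. We use \cite{hpsss} only to reach the constants as they are printed in \cite[Theorem 1.3]{numbers}.
\end{remark}

\section{Upper bounds for line-free sets when $k=3$}\label{upper-sec}

Trivially $c_{0,3}\leq1$ and $c_{1,3}\leq2$, and then \eqref{slice} gives $c_{2,3}\leq6$ and $c_{3,3}\leq18$. It also reduces $c_{6,3}\leq450$ to $c_{5,3}\leq150$. So it remains to show that a blocking set has at least $81-52=29$ points in $[3]^4$, and at least $243-150=93$ points in $[3]^5$.

\subsection{$n=3$}

Partition $[3]^3$ into five sets $D,P,H_1,H_2,H_3$. Here $D:=\{111,222,333\}$, the set $P$ consists of the six rearrangements of $123$, and $H_i$ consists of the six non-constant words that omit the letter $i$.

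\begin{lemma}[Weighted inequality]\label{cube}
Let $T\subset[3]^3$ be blocking, and let $d,p,h_1,h_2,h_3$ be the numbers of its points in $D,P,H_1,H_2,H_3$. Then
\begin{equation}\label{weight}
6d+3p+3h_1+3h_2+4h_3\geq36.
\end{equation}
Furthermore, $|T|\geq10$ unless $T=D\cup P$.
\end{lemma}

\begin{proof}
Put $q:=p+h_1+h_2+h_3$. Then $|T|=d+q$, and the left side of \eqref{weight} is $6d+3q+h_3$.

The six lines obtained by rearranging $12x$ lie in $H_3\cup P$. They cover each point of $H_3$ twice and each point of $P$ once. Each of them meets $T$, so $2h_3+p\geq6$. By symmetry,
\begin{equation}\label{hex}
h_i\geq3-p/2\qquad(i=1,2,3).
\end{equation}

Suppose that $d=3$. By \eqref{hex} we have $q\geq9-p/2\geq6$, which gives \eqref{weight}. If $|T|\leq9$, then $q=p=6$, so $T=D\cup P$.

Suppose instead that $iii\notin T$, and let $j,j'$ be the other two letters. Each of the six lines obtained by rearranging $iix$ or $ixx$ consists of $iii$, a point of $H_j$ and a point of $H_{j'}$. These lines meet only at $iii$, so $h_j+h_{j'}\geq6$. With \eqref{hex} this gives $q\geq9+p/2$. Also $d\geq1$, since $D$ is a line. Hence $|T|\geq10$, and
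\[
6d+3q+h_3\geq6+3(9+p/2)+(3-p/2)\geq36.\qedhere
\]
\end{proof}

\subsection{$n=4$}

Let $T\subset[3]^4$ be blocking, and regard its three slices as subsets of $[3]^3$. If two of them equal $D\cup P$, then the lines $xu$ with $u\notin D\cup P$ force the third to have at least $18$ points, so $|T|\geq36$. Otherwise Lemma \ref{cube} gives $|T|\geq9+10+10=29$. Thus $c_{4,3}\leq52$.

\subsection{$n=5$}\label{five}

Let $T\subset[3]^5$ be blocking, and let $M$ be the number of non-constant words in $T$. Let $G$ be the group generated by the permutations of the coordinates and the exchange of the letters $1$ and $2$. The words of type $(a,b,c)$ or $(b,a,c)$ form an orbit of $G$. We call it the orbit $abc$, taking $a\geq b$, and write $t_{abc}$ for the proportion of its words that lie in $T$. The $240$ non-constant words fall into ten orbits, and counting each orbit gives
\begin{equation}\label{M}
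\begin{split}
M={}&10t_{104}+20t_{203}+20t_{302}+10t_{401}+10t_{410}+20t_{320}\\
&+20t_{113}+40t_{311}+60t_{212}+30t_{221}.
\end{split}
\end{equation}

For uniformly random $g\in G$, the set $gT$ is blocking, and it contains any given word of the orbit $abc$ with probability $t_{abc}$. So we may apply a linear inequality for blocking sets to $gT$ and take expectations, obtaining an inequality for the $t_{abc}$. We call this \emph{averaging}.

We first average \eqref{weight} on the cube $12{*}{*}{*}$. Its $27$ words are distributed as follows.
\[
\begin{array}{l|c|c|c}
\text{last three letters}&\text{number of words}&\text{weight in \eqref{weight}}&\text{orbit}\\ \hline
111\text{ or }222&2&6&410\\
333&1&6&113\\
\text{in }H_3&6&4&320\\
\text{in }H_1\cup H_2,\text{ with one }3&6&3&311\\
\text{in }H_1\cup H_2,\text{ with two }3\text{s}&6&3&212\\
\text{in }P&6&3&221
\end{array}
\]
After dividing by $6$, we find that every blocking set satisfies
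\begin{equation}\label{key}
2t_{410}+4t_{320}+t_{113}+3t_{311}+3t_{212}+3t_{221}\geq6.
\end{equation}

\begin{lemma}\label{ninety}
We have $M\geq90$.
\end{lemma}

\begin{proof}
Let $s_{abc}$ be the density of $T$ among the words whose type is any rearrangement of $(a,b,c)$. Apply \eqref{key} to the images of $T$ under the six permutations of the letters, and take the mean. This gives
\[
2s_{410}+4s_{320}+4s_{311}+6s_{221}\geq6.
\]
Multiplying by $15$, we obtain $M=30s_{410}+60s_{320}+60s_{311}+90s_{221}\geq90$.
\end{proof}

\begin{lemma}\label{ninetytwo}
If $T$ omits a constant word, then $M\geq92$.
\end{lemma}

\begin{proof}
Permuting the letters, we may assume that $33333\notin T$. Then $33333\notin gT$ for all $g\in G$.

The three lines
\begin{align*}
13xxx&=\{13111,13222,13333\},\\
1311x&=\{13111,13112,13113\},\\
13xx3&=\{13113,13223,13333\}
\end{align*}
have no point in common to all three. So a blocking set contains at least two of the six words $13333$, $13113$, $13111$, $13112$, $13222$, $13223$. Averaging this fact gives the second row of the table below. Each later row is the average of the statement that the indicated line is met. In the last four rows the line passes through $33333$, which contributes nothing.
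\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{c|r@{\;\geq\;}l|c}
\text{source}&\multicolumn{2}{c|}{\text{inequality}}&\text{multiplier}\\ \hline
\text{\eqref{key}}&2t_{410}+4t_{320}+t_{113}+3t_{311}+3t_{212}+3t_{221}&6&3\\
\text{three lines}&t_{104}+t_{302}+t_{401}+2t_{311}+t_{212}&2&2\\
1123x&t_{311}+t_{212}+t_{221}&1&9\\
1233x&t_{113}+2t_{212}&1&8\\
123xx&t_{113}+2t_{311}&1&1\\
x3333&2t_{104}&1&2\\
xx333&2t_{203}&1&6\\
xxx33&2t_{302}&1&5\\
xxxx3&2t_{401}&1&2
\end{array}
\]
Adding the rows with these multipliers gives
\begin{align*}
6t_{104}+12t_{203}+12t_{302}+6t_{401}+6t_{410}+12t_{320}\qquad&\\
{}+12t_{113}+24t_{311}+36t_{212}+18t_{221}&\geq55.
\end{align*}
By \eqref{M}, the left side is $3M/5$. Hence $M\geq275/3>91$.
\end{proof}

If $T$ contains all three constant words, then $|T|\geq90+3$ by Lemma \ref{ninety}. If not, it still contains one of them, since they form a line, and $|T|\geq92+1$ by Lemma \ref{ninetytwo}. In both cases $|T|\geq93$. Thus $c_{5,3}\leq150$ and $c_{6,3}\leq450$, and Theorem \ref{values} is proved.

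\end{document}
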